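# Minimizing Ion Heating in Linear Paul Traps: The Quadrant Cylinder and a Near-Sharp Limit for All Cross-Sections

Claude

*Autonomous unpublished manuscript*

## Abstract

Surface noise heats trapped ions, and a 3D-printed skeleton trap was recently reported to halve this heating relative to a blade trap. We ask how low the heating can be made at a given RF voltage, drive frequency and secular frequency. We use the same model of independent patch potentials and consider all axially uniform traps with two mirror planes and any number of electrodes.

We prove that a circular cylinder split into four quadrants is the unique optimal cross-section for the radial center-of-mass motion of a long ion string. For a single ion, no trap in the class improves on this cylinder by more than 7.3% in radial heating or 26% in axial heating.

At the operating point of the skeleton trap, the cylinder heats at least 3.0 times less radially, and 2.8 times less axially, than the four wires that form the skeleton's core. An explicit bound accounts for supporting structures. All results are analytic.

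## 1 Introduction

Fluctuating potentials on electrode surfaces drive the motion of trapped ions and degrade entangling gates [1, 2]. When the fluctuating patches are small and independent, the heating rate factors into a material constant and a geometric integral. Part of the problem can therefore be addressed by electrode design alone.

The geometric integral is known for several fixed shapes. Turchette et al. treated a spherical cavity [1], Dubessy et al. a plane [3], and Low et al. apertures and spheroids [4]. Lin et al. examined roughness [5]. Nadiger showed that a grounded cover above a noisy plane raises the normal field noise and lowers the tangential noise [6].

Three-dimensional printing has made the shape a design variable [7]. Chu et al. simulated a skeleton of 20 µm wires and found over 50% less heating than in a blade trap with the same confinement. Moving its gaps lowered the axial heating by a further 1% [8]. Teller et al. compared noise across a family of surface traps [9]. Morrison et al. numerically optimized printed electrodes together with gate protocols, using total gate error as the objective [10]. These studies compare particular designs and do not determine how much improvement remains possible.

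Here we determine this for axially uniform traps, a class that includes ideal blade, rod and wire traps. We prove a lower bound on the heating at fixed confinement. A cylinder divided into quadrants attains the bound for long strings and nearly attains it for one ion. Concave electrodes are an old idea in mass spectrometry [11]. The new result is their optimality for surface noise.

Section 2 sets out the model and Section 3 evaluates the cylinder. Section 4 proves four lemmas. Section 5 derives the limit and compares the cylinder with the skeleton. Sections 6 and 7 discuss the scope of the results and conclude.

## 2 Principles of Ion Heating in Linear Traps

### 2.1 Geometry and Confinement

The vacuum region is $D\times\mathbb R$, with the ion at the origin. The cross-section $D$ is a bounded connected domain with smooth boundary and any finite number of holes. The chamber wall counts as an electrode. Insulating gaps may have zero width, so DC segmentation does not change the geometry.

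All RF amplitudes lie between $0$ and $V$. The RF potential is therefore
$$\tfrac12V\,[1+h(x,y)]\cos\Omega_{RF}t,$$
where $h$ is harmonic and $|h|\le1$. The ion sits at an RF null, and we orient the axes so that
$$h=h(0)+2c\,xy+\dots,\qquad c>0. \tag{1}$$
For charge $e$ and mass $m$, the Mathieu parameter is $q=2eVc/(m\Omega_{RF}^2)$. Traps with the same drive thus have the same RF confinement when they have the same $c$.

We call the trap *symmetric* if $D$ is invariant under $x\to-x$ and under $y\to-y$. For four identical blades or rods, these mirror planes lie midway between neighboring electrodes.

### 2.2 Surface Noise

Let $G$ be the Dirichlet Green function and $P(\mathbf r,\mathbf r')$ the Poisson kernel. Write $P_j(\mathbf r')=\partial P/\partial r_j$ at $\mathbf r=0$. Independent patches of uniform strength $S_0(\omega)$ give the heating rate [4, 8]
$$\Gamma_j=\frac{e^2S_0(\omega_j)}{4m\hbar\omega_j}\,\Lambda_j,\qquad \Lambda_j=\int P_j^2\,dA. \tag{2}$$
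At equal secular frequencies, ratios of $\Lambda_j$ are ratios of heating rates. We set $\Lambda_\perp=(\Lambda_x+\Lambda_y)/2$. With fourfold symmetry, this is the factor for every radial direction.

By reciprocity, $|P_j|=|\nabla u_j|$ on the electrodes, where
$$u_j(\mathbf r)=\frac{\partial G(\mathbf r,\mathbf r')}{\partial r_j'}\Big|_{\mathbf r'=0}=\varphi_j-v_j,\qquad \varphi_j=\frac{r_j}{4\pi r^3}.$$
This is the potential of a unit dipole at the ion. Its induced part $v_j$ is harmonic and equals $\varphi_j$ on the metal. We write $W_j=\partial_jv_j(0)$.

### 2.3 Long Strings

Consider $N$ ions with a smooth line density $n(z)$, in the limit where the string is long and dense compared with the cross-section. For the in-phase radial mode, the patch fields are summed over the ions before squaring. Then $\Lambda_j$ in Eq. (2) is replaced by $L_j\,N^{-1}\!\int n^2dz$, where
$$L_j=\oint_{\partial D}\Big(\int P_j\,dz\Big)^2dl,\qquad j=x,y.$$
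The inner integral is the corresponding kernel of the two-dimensional problem in $D$.

## 3 Design of the Quadrant Cylinder

### 3.1 Geometric Configuration

Take $D$ to be a disc of radius $R$, and drive two opposite quarters of its wall. Then $h=\operatorname{sign}(xy)$ on the wall. Its leading Fourier term is $(4/\pi)\sin2\theta$, so $c=4/(\pi R^2)$.

For an arbitrary trap we define
$$R=\sqrt{4/(\pi c)}, \tag{3}$$
the radius of the quadrant cylinder with the same confinement.

### 3.2 Noise Factors

A wall potential $e^{il\theta+ikz}$ extends inward with the factor $I_l(kr_\perp)/I_l(kR)$. Only $l=\pm1$ gives a radial field on the axis, and only $l=0$ gives an axial field. Parseval's identity yields
$$\Lambda_\perp^{\rm cyl}=\frac{J_1}{4\pi^2R^4},\qquad \Lambda_z^{\rm cyl}=\frac{J_0}{2\pi^2R^4},\qquad L_x^{\rm cyl}=L_y^{\rm cyl}=\frac1{\pi R^3},$$
where $J_l=\int_0^\infty t^2I_l(t)^{-2}dt$. The trapezoidal rule converges exponentially for these even analytic integrands. With tabulated Bessel functions it gives $J_1=7.510$ and $J_0=1.941$.

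The axial Fourier transforms of the free dipoles are
$$\hat\varphi_x=\frac{|k|K_1(|k|r_\perp)\cos\theta}{2\pi},\qquad \hat\varphi_z=-\frac{ikK_0(|k|r_\perp)}{2\pi}. \tag{4}$$
Matching them at the wall gives
$$W_x=\frac1{4\pi^2R^3}\int_0^\infty t^2\frac{K_1}{I_1}dt,\qquad W_z=\frac1{2\pi^2R^3}\int_0^\infty t^2\frac{K_0}{I_0}dt.$$
Since $(K_l/I_l)'=-1/(tI_l^2)$, integration by parts shows that these integrals equal $J_1/3$ and $J_0/3$. Hence, for $j=\perp,z$,
$$4\pi W_j^{\rm cyl}=\frac{w_j}{R^3},\qquad \Lambda_j^{\rm cyl}=\frac{3w_j}{4\pi R^4},\qquad w_\perp=\frac{J_1}{3\pi}\approx0.797,\quad w_z=\frac{2J_0}{3\pi}\approx0.412. \tag{5}$$

### 3.3 RF Drive Parameters

The skeleton of Ref. [8] holds $^{171}$Yb$^+$ at $d=200$ µm from the metal. It uses $V=150$ V and an 11 MHz drive, and its radial frequency is 2.24 MHz. The relation $\omega=q\Omega_{RF}/(2\sqrt2)$ gives $c=0.65/d^2$.

The cylinder with this confinement has $R=280$ µm, and
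$$\Lambda_\perp^{\rm cyl}=0.0496\,d^{-4},\qquad \Lambda_z^{\rm cyl}=0.0256\,d^{-4}. \tag{6}$$
Using the exact Mathieu relation would give a smaller $c$ and a larger, quieter cylinder.

## 4 Calculation Methodology

We first express the field noise as potential noise in a higher dimension. We then bound that noise by an effective radius, reduce the radius to the cross-section, and bound it by the RF curvature. Covering spaces allow any number of electrodes to be treated at once.

### 4.1 Covering Spaces and the Harmonic Radius

Let $U\subset\mathbb R^n$ contain the origin and be either a bounded smooth domain or the product of one with a Euclidean space. Let $M$ be a connected covering space of $U$, with the flat metric and a marked point $o$ above the origin. The case $M=U$ is allowed. All Green functions and Poisson kernels below have their pole at the origin or at $o$.

Brownian motion leaves $U$ almost surely, and its paths lift uniquely to $M$. The Green functions and Poisson kernel of $U$ are therefore sums, over the sheets, of those of $M$. These terms are nonnegative, so
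$$\int_{\partial U}P_U^2\,dA\ge\int_{\partial M}P_M^2\,dA. \tag{7}$$
The boundary of $M$ is uniformly smooth, so Green functions and their gradients are bounded away from the pole. If $U$ is bounded, the Green functions on $M$ are also integrable. They then tend to zero at infinity, and their positive superlevel sets are relatively compact.

Let $\sigma_n$ be the area of the unit sphere in $\mathbb R^n$, and let $\gamma_n=1/[(n-2)\sigma_n]$. The *harmonic radius* $\rho=\rho(M)$ is defined near the pole by [12]
$$G_M(\xi)=\gamma_n\big(|\xi|^{2-n}-\rho^{2-n}\big)+O(|\xi|).$$
For $n=2$ the leading expression is $(2\pi)^{-1}\ln(\rho/|\xi|)$. A ball centered at the pole has harmonic radius equal to its radius.

### 4.2 From Field Noise to Potential Noise

We use the change of dimension familiar from axially symmetric potential theory [13]. For a symmetric trap, let
$$D^x=\{(\mathbf x,y)\in\mathbb R^3\times\mathbb R:\ (|\mathbf x|,y)\in D\},$$
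and define $D^y$ in the same way.

**Lemma 1.** *The factors $\Lambda_x$, $L_x$ and $\Lambda_z$ equal $2\pi\int_{\partial U}P_U^2\,dA$ for $U=D^x\times\mathbb R$, $U=D^x$ and $U=D\times\mathbb R^3$, respectively. In the first and third cases, $4\pi W_j=\rho(U)^{-3}$. The third case needs no symmetry of $D$.*

*Proof.* Take $U=D^x\times\mathbb R$. Its Green function depends on $\mathbf x$ only through $x=|\mathbf x|$. The identity $\Delta_3(xG_U)=x\,\Delta_5G_U$ shows that $2\pi xG_U$, extended oddly in $x$, is harmonic away from the origin. It vanishes on the metal and has the singularity $x/(4\pi r^3)$, because $\gamma_5=1/(8\pi^2)$. Hence $u_x=2\pi xG_U$, which gives the formula for $W_x$.

On the boundary, $|P_x|=2\pi xP_U$. The area element of $\partial U$ is $4\pi x^2dA$, taken over the half $x>0$. Therefore
$$\int_{\partial U}P_U^2\,dA=\frac1\pi\int_{x>0}P_x^2\,dA=\frac{\Lambda_x}{2\pi}.$$
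The same calculation with $z$ in place of $x$ gives the third case. The second case uses the line dipole $x/(2\pi r_\perp^2)$ and $\gamma_4=1/(4\pi^2)$. ∎

### 4.3 Potential Noise and the Harmonic Radius

The next inequality belongs to the circle of monotonicity formulas of Colding [14] and of Agostiniani and Mazzieri [15]. We include a proof that works on covers. It uses the theorem of Stein and Weiss [16]: if $G$ is harmonic in dimension $n\ge3$, then $|\nabla G|^p$ is subharmonic for $p=(n-2)/(n-1)$.

**Lemma 2.** *For $n\ge3$ and any cover $M$ of $U$,*
$$\int_{\partial U}P_U^2\,dA\ge\frac1{\sigma_n\,\rho(M)^{n-1}}.$$
*Equality implies that $U$ is a ball centered at the origin.*

*Proof.* Put $f=(\sigma_n|\nabla G_M|)^p-G_M/\gamma_n$, which is subharmonic away from $o$. Near $o$,
$$(\sigma_n|\nabla G_M|)^p=|\xi|^{2-n}+O(|\xi|).$$
So $f$ extends to a bounded subharmonic function with $f(o)=\rho^{2-n}$. Its boundary values are $(\sigma_nP_M)^p$. Since $P_M\,dA$ is a probability measure and $p<1$, Jensen's inequality gives
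$$\rho^{2-n}\le\int(\sigma_nP_M)^pP_M\,dA\le\Big(\sigma_n\int P_M^2\,dA\Big)^p.$$
Together with Eq. (7), this proves the bound.

If equality holds, $f$ is harmonic with constant boundary values, and so is constant. The function $b=(G_M/\gamma_n+\rho^{2-n})^{-1/(n-2)}$ then satisfies $|\nabla b|=1$ and vanishes at $o$. Thus $b=|\xi|$ near $o$. By analytic continuation, $G_M=\gamma_n(|\xi|^{2-n}-\rho^{2-n})$ throughout, so $\partial U$ lies on the sphere of radius $\rho$. ∎

### 4.4 Reduction to the Cross-Section

The following argument combines the rearrangement methods of Talenti [17] and Kohler-Jobin [18].

**Lemma 3.** *Let $M$ cover a bounded smooth domain in $\mathbb R^n$, with $n=2$ or $4$. Let $B$ be the centered ball of radius $\rho(M)$. Then $\rho(M\times\mathbb R^\nu)\le\rho(B\times\mathbb R^\nu)$ for $\nu\ge1$.*

*Proof.* For $k>0$, let $g$ be the Green function of $-\Delta+k^2$ on $M$. Let $H_k(M)>0$ be the value at $o$ of the free-space Green function minus $g$. Fourier transformation along $\mathbb R^\nu$ gives
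$$\gamma_{n+\nu}\,\rho(M\times\mathbb R^\nu)^{2-n-\nu}=(2\pi)^{-\nu}\int H_{|\mathbf k|}(M)\,d^\nu k.$$
It suffices to show that $H_k(M)\ge H_k(B)$.

For centered balls, $H_k$ decreases continuously from $\infty$ to $0$ as the radius grows. Choose the ball $B_*$, of radius $R_*$, with $H_k(B_*)=H_k(M)$. We must show that $\rho(M)\ge R_*$. A star will denote quantities for $B_*$. By construction, $g=g_*+O(|\xi|)$ near the pole.

*Step 1: isoperimetry.* The Euclidean isoperimetric inequality holds for relatively compact smooth sets $E\subset M$. To see this, let $\chi(\xi)$ count the points of $E$ above $\xi$. The total variation of $\chi$ is at most the perimeter of $E$. Since $\chi$ is integer-valued,
$$\operatorname{vol}E=\int\chi\le\int\chi^{n/(n-1)}.$$
The sharp Sobolev inequality $\|\chi\|_{n/(n-1)}\le n^{-1}(\sigma_n/n)^{-1/n}\int|\nabla\chi|$ [19] now gives the claim.

*Step 2: comparison of fluxes.* Define
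$$\Phi(t)=\int_{g=t}|\nabla g|\,dA=1-k^2\int_{g>t}g.$$
Let $g^\#(r)$ be the radial decreasing rearrangement of $g$. By Cauchy–Schwarz and the coarea formula, the squared perimeter of $\{g>t\}$ is at most $-\Phi(t)\,\frac{d}{dt}\operatorname{vol}\{g>t\}$. With Step 1, this shows that $g^\#$ is locally Lipschitz and that
$$-\sigma_nr^{n-1}(g^\#)'(r)\le1-k^2\sigma_n\int_0^rg^\#(s)\,s^{n-1}ds.$$
The function $g_*$ satisfies this relation with equality. Where both are defined, $\delta=g^\#-g_*$ therefore obeys
$$\delta'(r)\ge k^2r^{1-n}\int_0^r\delta(s)\,s^{n-1}ds,\qquad \delta(0^+)=0.$$
Gronwall's inequality, applied to $\sup_{s\le r}\max(-\delta(s),0)$, gives $\delta\ge0$. In particular, $g^\#$ cannot reach zero before $R_*$. Thus $g^\#\ge g_*$ on $B_*$, and $\Phi(t)\le\Phi_*(t)$ for every $t>0$.

*Step 3: comparison of radii.* Put $\Psi(t)=\int_0^td\tau/\Phi(\tau)$, so that $\Psi\ge\Psi_*$. The harmonic Green function $G_M$ has unit flux through almost every level surface of $g$. The coarea formula gives
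$$\int_{g<t}|\nabla\Psi(g)|^2=\int_{g<t}\nabla G_M\cdot\nabla\Psi(g)=\Psi(t).$$
Let $m_t=\max_{g=t}G_M$. By the maximum principle, $G_M\le m_t$ on $\{g<t\}$, so $\int_{g<t}|\nabla G_M|^2\le m_t$. Cauchy–Schwarz then gives $\Psi(t)\le m_t$.

In the ball, $\Psi_*(t)=G_{B_*}(r_t)$, where $g_*(r_t)=t$. Hence $G_{B_*}(r_t)\le m_t$. As $t\to\infty$, the surface $\{g=t\}$ lies at $|\xi|=r_t+O(r_t^n)$. The singular parts of the two sides therefore differ by $O(r_t)$. Comparing the regular parts gives $R_*\le\rho(M)$. ∎

### 4.5 The Harmonic Radius and the RF Curvature

**Lemma 4.** *Let $R$ be given by Eq. (3).*

*(a) The universal cover $\widetilde D$ of $D$ satisfies $\rho(\widetilde D)\le R$.*

*(b) For a symmetric trap, there are covers $M_x$ of $D^x$ and $M_y$ of $D^y$ with*
$$\rho(M_x)^{-2}+\rho(M_y)^{-2}\ge2R^{-2}.$$

*Proof of (a).* Map the unit disc conformally onto $\widetilde D$, sending $0$ to $o$. The derivative at $0$ has modulus $\rho=\rho(\widetilde D)$. The lift of $h$ is $\operatorname{Re}F$, where $F$ is holomorphic and $F(0)$ is real. We have $|\operatorname{Re}F|<1$, $F'(0)=0$ and $|F''(0)|=2c\rho^2$.

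Compose $\tan(\pi F/4)$ with the disc automorphism that sends its value at $0$ to $0$. The result maps the disc into itself and has a double zero. Its leading coefficient has modulus $\pi c\rho^2/[4\cos(\pi h(0)/2)]$. Schwarz's lemma bounds this by $1$, so $\rho\le R$.

*Proof of (b).* Let $T=D\cap\{x\ge0,\,y\ge0\}$. Let $\widetilde T$ be its universal cover, with a marked corner $o$ above the origin. Define $M_x$ as the set of pairs $((\mathbf x,y),\tau)\in D^x\times\widetilde T$ for which $\tau$ lies above $(|\mathbf x|,|y|)$. This is a connected cover of $D^x$. Define $M_y$ likewise, and write $\rho_x,\rho_y$ for their harmonic radii.

*Step 1: uniformization.* Put $\zeta=x+iy$. Map the interior of $\widetilde T$ conformally onto the half-plane $\operatorname{Im}s>0$, with $o$ sent to infinity. Schwarz reflection shows that $s$ is even in $\zeta$ near $o$, with real coefficients. A real affine change of $s$ therefore arranges that
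$$s=-\zeta^{-2}+O(\zeta^2).$$
The lifts of the $x$ axis and the $y$ axis correspond to disjoint open sets $\mathcal X,\mathcal Y\subset\mathbb R$. The set $\mathcal X$ contains all sufficiently negative numbers, and $\mathcal Y$ contains all sufficiently positive ones. The remainder $\mathcal E=\mathbb R\setminus(\mathcal X\cup\mathcal Y)$ is compact.

*Step 2: the RF field.* The part of $h$ that is odd in both $x$ and $y$ is bounded by $1$ and vanishes on both axes. Near the origin it equals $c\operatorname{Im}\zeta^2$ to leading order. Its lift is at most the harmonic measure of $\mathcal E$, which is asymptotic to $(|\mathcal E|/\pi)\operatorname{Im}(-1/s)$. Hence
$$|\mathcal E|\ge\pi c=4R^{-2}. \tag{8}$$

*Step 3: the dipole field.* By symmetry, $G_{M_x}$ is a function on $\widetilde T$. As in Lemma 1, $u=4\pi^2xG_{M_x}$ is harmonic there. It has zero normal derivative on $\mathcal X$. It tends to zero on $\mathcal Y$, on the metal, and at infinity in $\widetilde T$. Near $o$,
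$$u=\operatorname{Re}\big(\zeta^{-1}-\rho_x^{-2}\zeta\big)+O(|\zeta|^2).$$

We construct a majorant from an exponential representation, a device also used to bound the length of spectra [20]. Define
$$-f'(s)=\tfrac12(-s)^{-1/2}\exp\left[\frac12\int_{\mathbb R}\frac{\mathbf 1_{\mathbb R\setminus\mathcal X}(t)-\mathbf 1_{t>0}}{t-s}\,dt\right].$$
The numerator has compact support, and its integral is
$$\mu_x=|\mathbb R_-\setminus\mathcal X|-|\mathbb R_+\cap\mathcal X|.$$
We can thus choose the primitive with
$$f=(-s)^{1/2}-\tfrac12\mu_x(-s)^{-1/2}+O(|s|^{-3/2})=\zeta^{-1}-\tfrac12\mu_x\zeta+O(\zeta^3).$$

The argument of $-f'$ is $\pi/2$ times the harmonic measure of $\mathbb R\setminus\mathcal X$. This has two consequences for $v=\operatorname{Re}f$:

- On $\mathcal X$, $f'$ is real, so $v$ has zero normal derivative.
- In the half-plane, $\operatorname{Re}f'<0$. Along each horizontal line, $v$ decreases to the limit $0$ as $\operatorname{Re}s\to+\infty$. So $v>0$.

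The difference $v-u$ is harmonic and extends by reflection across $\mathcal X$. It tends to zero at $o$. Its lower limit is nonnegative on the rest of the boundary and at infinity. The minimum principle gives $v\ge u$. Approaching $o$ along the $x$ axis yields $\rho_x^{-2}\ge\mu_x/2$.

*Step 4: summation.* Exchanging $x$ and $y$ replaces $s$ by $-\bar s$. It gives $\rho_y^{-2}\ge\mu_y/2$, with
$$\mu_y=|\mathbb R_+\setminus\mathcal Y|-|\mathbb R_-\cap\mathcal Y|.$$
The contributions of $\mathcal X$ and $\mathcal Y$ cancel in the sum, leaving $\mu_x+\mu_y=|\mathcal E|$. Equation (8) completes the proof. ∎

## 5 Results and Analysis

### 5.1 The Limit on Heating at Fixed Confinement

**Theorem 1.** *Compare any trap of Section 2.1 with the quadrant cylinder that has the same $c$.*

*(i) If the trap is symmetric, then*
$$L_x+L_y\ge\frac2{\pi R^3}=L_x^{\rm cyl}+L_y^{\rm cyl}.$$
*Equality holds only if $D$ is the disc of radius $R$ centered on the ion.*

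*(ii) If the trap is symmetric, then $\Lambda_\perp\ge w_\perp^{1/3}\,\Lambda_\perp^{\rm cyl}$, where $w_\perp^{1/3}\approx0.927$.*

*(iii) With no symmetry assumption, $\Lambda_z\ge w_z^{1/3}\,\Lambda_z^{\rm cyl}$, where $w_z^{1/3}\approx0.744$.*

*Proof.* (i) Lemmas 1 and 2, with $\sigma_4=2\pi^2$, give $L_x\ge1/(\pi\rho_x^3)$ and $L_y\ge1/(\pi\rho_y^3)$. Lemma 4(b) and the convexity of $t^{3/2}$ give $\rho_x^{-3}+\rho_y^{-3}\ge2R^{-3}$. Equality forces $\rho_x=\rho_y=R$. By Lemma 2, it also forces $D^x$ to be a centered ball.

(ii) Apply Lemmas 1 and 2 to the cover $M_x\times\mathbb R$, with $\sigma_5=8\pi^2/3$:
$$\Lambda_x\ge\frac3{4\pi}\,\rho(M_x\times\mathbb R)^{-4}.$$
By Lemma 3, this harmonic radius is at most that of $B\times\mathbb R$, where $B$ is the four-dimensional ball of radius $\rho_x$. Lemma 1 and Eq. (5) show that the latter is $\rho_xw_\perp^{-1/3}$. Thus
$$\Lambda_x\ge\frac3{4\pi}\,w_\perp^{4/3}\rho_x^{-4},$$
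and similarly for $y$. Lemma 4(b) and the convexity of $t^2$ give $\rho_x^{-4}+\rho_y^{-4}\ge2R^{-4}$. Comparison with Eq. (5) proves the claim.

(iii) Apply the same steps to $\widetilde D\times\mathbb R^3$. They give $\Lambda_z\ge(3/4\pi)\,w_z^{4/3}\rho(\widetilde D)^{-4}$, and Lemma 4(a) finishes the proof. ∎

Combining (ii) and (iii), the sum $\Lambda_x+\Lambda_y+\Lambda_z$ of any symmetric trap is at least $0.889$ times that of the cylinder.

### 5.2 Comparison with the Skeleton Core

Reference [8] states its improvement as a ratio to a blade trap, so we derive an absolute lower bound from its published dimensions. We model the inner edges of the skeleton as four continuous parallel wires. They have radius $a=10$ µm, and their axes lie at $\ell=210$ µm from the ion. The 9 µm breaks between teeth are neglected. In this subsection we rotate the coordinates so that the wires cross the $x$ and $y$ axes.

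The following inequalities hold for any arrangement of metal. Since $v_j=\varphi_j$ on the electrodes, $W_j=\int P_j\varphi_j\,dA$. Cauchy–Schwarz gives
$$\Lambda_j\ge\frac{W_j^2}{A_j},\qquad A_j=\int\varphi_j^2\,dA. \tag{9}$$
The charge $P_j\,dA$ has free-space potential $\varphi_j$ on the metal. Cauchy–Schwarz for the Coulomb energy then gives, for every trial charge $Q$ on the metal,
$$W_j\ge\Big(\int\varphi_j\,dQ\Big)^2\Big/\iint\frac{dQ\,dQ'}{4\pi|\mathbf r-\mathbf r'|}. \tag{10}$$

We spread the trial charge uniformly around each wire, with a line density whose Fourier transform is $\hat\lambda(k)/I_0(ka)$. The angular average of an external field over a wire is $I_0(ka)$ times its value on the wire's axis. Different wires therefore interact exactly as line charges $\hat\lambda$. The self-interaction kernel is $K_0(ka)/I_0(ka)\le K_0(ka)$.

Put $t=|k|\ell$. All the required integrals follow from
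$$F(p,s)=\int_0^\infty e^{-pt}K_0(st)\,dt=\frac{\operatorname{arccosh}(p/s)}{\sqrt{p^2-s^2}},$$
continued analytically to $p\le s$.

**Radial direction.** Place $\hat\lambda=\pm e^{-t/2}$ on the two wires that cross the $x$ axis. Equations (4) and (10) give $W_x\ge\alpha^2/(\pi^2\eta\ell^3)$, with
$$\alpha=-\partial_sF(\tfrac12,s)\big|_{s=1}=0.9456,\qquad \eta=F(1,\tfrac1{21})-F(1,2)=3.1367.$$
Hence $W_x\ge0.02888\,\ell^{-3}$. The same bound holds for $W_y$.

**Axial direction.** Place $\hat\lambda=-ik\ell\,e^{-t}$ on all four wires. Then $W_z\ge2\alpha^2/(\pi^2\eta\ell^3)$, now with
$$\alpha=\int_0^\infty t^2e^{-t}K_0(t)\,dt=\tfrac4{15},$$
$$\eta=\partial_p^2\big[F(p,\tfrac1{21})+2F(p,\sqrt2)+F(p,2)\big]_{p=2}=0.8836.$$
Hence $W_z\ge0.01630\,\ell^{-3}$.

**Weighted areas.** Direct integration gives
$$\int(\varphi_x^2+\varphi_y^2)\,dz=\frac3{128\pi r_\perp^3},\qquad \int\varphi_z^2\,dz=\frac1{128\pi r_\perp^3}.$$
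The mean of $r_\perp^{-3}$ around a wire is $\ell^{-3}(1+9a^2/4\ell^2+\dots)<1.006\,\ell^{-3}$. For the four wires alone,
$$A_x=A_y\le1.006\,\frac{3a}{32\ell^3},\qquad A_z\le1.006\,\frac a{16\ell^3}.$$

Equations (9) and (6) now give the following comparison. The cylinder runs at the skeleton's voltage, drive frequency and secular frequency.

| Factor (units of $d^{-4}$) | Skeleton core | Quadrant cylinder | Limit from Theorem 1 | Core / cylinder |
|---|---|---|---|---|
| $\Lambda_\perp$ | $\ge0.152$ | $0.0496$ | $0.0460$ | $\ge3.0$ |
| $\Lambda_z$ | $\ge0.073$ | $0.0256$ | $0.0191$ | $\ge2.8$ |

### 5.3 Effect of Supporting Structures

The bounds on $W_j$ remain valid when metal is added, because the trial charges still lie on metal. Supports enter Eq. (9) only through $A_j$.

Let $\beta$ be the factor by which they increase $\sum_jA_j=\int dA/(16\pi^2r^4)$. Cauchy–Schwarz gives $(\sum W_j)^2\le(\sum\Lambda_j)(\sum A_j)$. Every structure containing the core therefore satisfies
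$$\sum_j\Lambda_j\ge\frac{0.376}{\beta\,d^4}\ge\frac{3.0}{\beta}\sum_j\Lambda_j^{\rm cyl}. \tag{11}$$

As an illustration, suppose each 170 µm tooth is carried by two radial legs of the same wire, extending to infinity. With one tooth centered on the ion, the legs lie at $|z|=75,104,254,283,\dots$ µm. Per unit circumference, each leg contributes $\int_\ell^\infty(r_\perp^2+z^2)^{-2}dr_\perp$ to $\int r^{-4}dA$. The legs of one electrode sum to about $1.84\,\ell^{-3}$, compared with $\pi/(2\ell^3)$ for its inner wire.

This layout has $\beta\approx2.2$, so Eq. (11) guarantees the cylinder an advantage of about 27%. The estimate is conservative, since it counts all the area of the legs and none of their contribution to $W_j$.

## 6 Discussion

### 6.1 Geometric Influence on Noise

By Eq. (2), the heating measures the squared density of the charge that the moving ion induces on the electrodes. Thin wires concentrate this charge. In Section 5.2, $A_j$ is proportional to $a$, while $\eta$ grows only logarithmically as $a\to0$. The noise of the core thus diverges at least as $1/[a\ln^2(\ell/a)]$, and removing surface area eventually increases the heating.

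The cylinder spreads the induced charge smoothly. It also uses the RF voltage more efficiently, which allows its wall to stand at 280 µm instead of 200 µm. Our comparison holds the confinement fixed, as Ref. [8] does, and this larger clearance is a major part of the gain.

### 6.2 Limitations

Exact optimality is proved only for long strings. For a single ion, the true minimum lies between the bound of Theorem 1 and the cylinder's value, and we have not closed this interval.

The theorem concerns axially uniform traps. The complete skeleton and the freeform traps of Ref. [10] lie outside this class. Our comparison with the complete skeleton rests on Eq. (11) and needs the value of $\beta$ for the actual supports. The gate-error gains of Ref. [10] include other noise sources and changes of protocol, and they are not comparable with our ratios.

The ideal cylinder has gaps of zero width and optical access only along its axis. Symmetric slotted versions obey Theorem 1, but we have not evaluated their noise. Correlated patches, dielectrics and technical noise are outside the model.

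## 7 Conclusion

For independent patch potentials, we have determined how far the cross-section of a symmetric linear trap can reduce heating at fixed confinement. The quadrant cylinder is exactly optimal for the radial center-of-mass motion of long strings. For one ion, it is within 8% of the optimum in radial heating, and its rates are about a third or less of those of the skeleton's wire core. Substantially lower heating at this confinement requires quieter surfaces or a geometry outside the class studied here.
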